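\documentclass[letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ShBr}{\mathbf{Br}}
\newcommand{\ShAut}{\mathbf{Aut}}
\newcommand{\ShMor}{\mathbf{Mor}}
\newcommand{\HH}{\mathbf{HH}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\Eoh}{\mathrm{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
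\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{Degeneration of the descent spectral sequence\\ for the twisted Brauer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau's twisted Brauer space classifies the \'etale twists, up to derived Morita
equivalence, of an algebra $A$ over a commutative ring spectrum $R$. Its descent spectral
sequence was known to converge when $A$ is smooth and proper, and when $A$ and $R$ are
ordinary rings. This paper removes all hypotheses. For every $R$ and $A$, the spectral
sequence converges completely and degenerates at $\Eoh_3$, fringe included. Only the
columns $0$ and $1$ and the term $\Eoh^{2,2}$ survive. It follows that the twists of any
algebra are classified by cohomology in degrees $1$ and $2$, subject to one obstruction in
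degree $3$ and one in degree $4$. An example shows that the page and the vanishing range
are optimal and that the last obstruction is needed.

\paragraph{Mathematics Subject Classification 2020}
Primary: 14F22, 18N60. Secondary: 14F08, 14F20, 16E40.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An example}

Let $R=\QQ[x_1,\dots,x_d]$, let $f=x_1\cdots x_d(1-x_1-\dots-x_d)$, and let $j$ be the
inclusion of the open set $f\neq 0$ in $\Spec R$. Consider the \'etale sheaf of complexes
\[
    S\longmapsto\mathrm{RHom}_R(R[1/f],S).
\]
Each of its shifts is a summand of the Hochschild cohomology of a triangular matrix dg
algebra over $R$. It has two cohomology sheaves, the first of which is $j_!\Os$. The group
$\Hoh^d(\Spec R,j_!\Os)$ is nonzero, because it detects the sphere formed by the $d+1$
hyperplanes on which $f$ vanishes. So Hochschild cohomology sheaves can have cohomology in
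arbitrarily large degrees, even over an affine base.

On the other hand, $R[1/f]$ has projective dimension one, so the global sections of the
complex lie in degrees $0$ and $1$. The higher cohomology of the first sheaf must be
cancelled against that of the second by a single differential $d_2$.

I will show that this cancellation takes place for every algebra. It persists in the
nonabelian range, where one glues bimodules and categories instead of Hochschild classes,
and there it reduces the classification of \'etale twists to finitely many cohomology
groups. The example is taken up again in Section~\ref{sec:examples}.

\subsection{Overview}

Let $R$ be a commutative ($\mathbb{E}_\infty$) ring spectrum and let $A$ be an associative
$R$-algebra. Ordinary commutative rings and dg algebras over them are included. A
\emph{twist} of $A$ is an $R$-algebra that is derived Morita equivalent to $A$ on an
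\'etale cover of $\Spec R$. Write $\Br^A(R)$ for the set of twists up to derived Morita
equivalence over $R$.

Building on work of To\"en~\cite{toen} and Antieau--Gepner~\cite{ag} on derived Brauer
groups, Antieau~\cite[Theorem 1.2]{antieau} constructs a connected \'etale sheaf of spaces
$\ShBr^A$ with $\pi_0\ShBr^A(R)=\Br^A(R)$. He takes $R$ to be connective, but the
definition makes sense in general. The homotopy sheaves are
\[
    \pi_1^s\ShBr^A=\ShAut_{\Mod_A},\qquad
    \pi_2^s\ShBr^A=\HH^0(A)^\times,\qquad
    \pi_q^s\ShBr^A=\HH^{2-q}(A)\quad(q\geq 3),
\]
that is, the sheaf of derived Picard groups followed by Hochschild cohomology sheaves. The
Postnikov tower gives a fringed spectral sequence
\begin{equation}\label{eq:ss}
    \Eoh_2^{p,q}=\Hoh^p(R,\pi_q^s\ShBr^A)\Rightarrow\pi_{q-p}\ShBr^A(R),\qquad q\geq p\geq 0.
\end{equation}
Here and below, cohomology is \'etale cohomology of $\Spec\pi_0R$.

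Antieau proves that~\eqref{eq:ss} converges completely if $A$ is smooth and proper, or if
$A$ and $R$ are ordinary rings. The sheaves in the rows $q\geq 3$ are quasi-coherent in
the first case and zero in the second. In general they are neither. Moreover, the set of
twists lies on the fringe of~\eqref{eq:ss}, about which complete convergence says nothing
directly. A priori, to build a twist one must overcome an obstruction in
$\Hoh^{q+1}(R,\pi_q^s)$ and make a choice in $\Hoh^q(R,\pi_q^s)$ for every $q$, and then
pass to a limit.

\begin{problem}\label{prob}
    Does~\eqref{eq:ss} converge for arbitrary $R$ and $A$? How many of these obstructions
    and choices matter?
\end{problem}

The twisted Brauer space has since been extended to the flat topology and to filtered
categories by Antieau and Elmanto~\cite{ae}, but I know of no answer to
Problem~\ref{prob}. The standard criterion for convergence of Postnikov towers requires a
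bound on cohomological dimension; see Clausen--Mathew~\cite[Proposition 2.10]{cm}. The
example shows that there is no such bound in general. The standard results on gluing
without higher coherences also carry hypotheses. The gluing lemma
of~\cite[Th\'eor\`eme 3.2.4]{bbd} assumes that negative Ext sheaves vanish, and Balmer's
descent theorem for derived categories~\cite{balmer} requires the cover $R\to S$ to split
as a map of $R$-modules.

\subsection{The degeneration theorem}

Write
\[
    X=\ShBr^A(R),\qquad X_n=(\tau_{\leq n}\ShBr^A)(R),
\]
where the truncation is taken in sheaves. Then~\eqref{eq:ss} is the Bousfield--Kan
spectral sequence of the tower $\{X_n\}$; its pages are recalled in Section~\ref{sec:ss}.

\begin{theorem}\label{thm:main}
    Let $R$ be any commutative ring spectrum and $A$ any $R$-algebra.
    \begin{enumerate}[\rm(1)]
        \item The sheaf $\ShBr^A$ is the limit of its Postnikov tower, and~\eqref{eq:ss}
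            converges completely.
        \item One has $\Eoh_3=\Eoh_\infty$, including on the fringe. The term
            $\Eoh_3^{p,q}$ is trivial for all $p\geq 2$, except possibly for $p=q=2$.
        \item For all $i,n\geq 0$ and every basepoint of $X$, the images of $\pi_iX$ and
            $\pi_iX_{n+1}$ in $\pi_iX_n$ are equal. The map $\pi_iX\to\pi_iX_n$ is
            injective if $n\geq\max(2,i+1)$. In particular,
            \[
                \Br^A(R)\cong\mathrm{im}(\pi_0X_3\to\pi_0X_2).
            \]
    \end{enumerate}
\end{theorem}

Part (3) says that a section which lifts through one stage of the tower lifts through all
of them. For $i=0$ it gives the following classification. This extends to all algebras the
description obtained in~\cite[Section 3.2]{antieau} for smooth proper schemes over
ordinary rings.

\begin{corollary}\label{cor:twists}
    Let $R$ and $A$ be arbitrary.
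    \begin{enumerate}[\rm(a)]
        \item A class $c\in\Hoh^1(R,\ShAut_{\Mod_A})$ comes from a twist of $A$ if and only
            if its first obstruction vanishes. This obstruction lies in
            $\Hoh^3(R,{}_c\HH^0(A)^\times)$, where the coefficients are twisted by $c$.
        \item Suppose that $c$ comes from the twist $B$. The elements of $\Br^A(R)$ over $c$
            correspond bijectively to the orbits of $\Hoh^0(R,\ShAut_{\Mod_B})$ on the zero
            set of the obstruction map
            \[
                \Hoh^2(R,\HH^0(B)^\times)\longrightarrow\Hoh^4(R,\HH^{-1}(B)).
            \]
        \item Let $B$ and $B'$ be $R$-algebras. Suppose that, over an \'etale cover $S$, there
            is an invertible $(B,B')$-bimodule $P$ with an isomorphism $p_1^*P\cong p_2^*P$
            over $S\otimes_RS$ that satisfies the cocycle condition in the homotopy category.
            Then $B$ and $B'$ are derived Morita equivalent over $R$.
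    \end{enumerate}
\end{corollary}

The term $\Eoh^{2,2}$ has to be excepted in the theorem, since for $A=R$ a field it is the
classical Brauer group. The other bounds are also the best possible.

\begin{theorem}\label{thm:sharp}
    There is a dg algebra $A$ over $R=\QQ[x_1,x_2,\dots]$ with the following properties.
    \begin{enumerate}[\rm(a)]
        \item $\Eoh_2^{p,q}\neq 0$ for all $q\geq 3$ and $0\leq p\leq q$.
        \item $\Eoh_3^{0,q}\neq 0$ and $\Eoh_3^{1,q}\neq 0$ for all $q\geq 3$.
        \item The map $\pi_0X_{n+1}\to\pi_0X_n$ is not surjective for any $n\geq 2$.
    \end{enumerate}
\end{theorem}

Here is the idea of the proof of Theorem~\ref{thm:main}. By a theorem of
Artin~\cite{artin}, a section of a Postnikov truncation can be represented on a finite
join $J_m=U*\dots*U$ of $m+1$ copies of an affine \'etale cover. Let $T_m$ be the ring
spectrum of functions on $J_m$. The cofiber of $R\to T_m$ is a shift of a countably
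presented flat module, and such modules have projective dimension at most one. This is the
fact used by Mathew~\cite[Section 3]{mathew} and Lurie~\cite[Section D.3]{sag} to prove
that countably presented faithfully flat maps are descendable, and it handles the abelian
part of~\eqref{eq:ss}. The new step is multiplicative. The ring $R$ can be made into a
module over $T_1$ and into an associative algebra over $T_2$, although the joins need not
have any $R$-points. Base change to $R$ then turns partially coherent descent data for
objects and for categories into global ones. The numerology resembles that of Burklund's
multiplicative structures on quotients by powers of an ideal~\cite{burklund}, though his
results are not used.

Section~\ref{sec:joins} constructs these retractions, and Section~\ref{sec:lifting}
applies them to descent data. Theorem~\ref{thm:main} and its corollary are deduced in
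Section~\ref{sec:descent}. Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:examples}.

\section{Joins and retractions}\label{sec:joins}

\subsection{Linear categories}\label{sec:linear}

Sheaves are taken on the site of affine \'etale $R$-schemes, which is the same as that of
$\pi_0R$. (Using the big site, as in~\cite{antieau}, gives the same tower $\{X_n\}$.) The
final sheaf is $*=\Spec R$. A sheaf of spaces is \emph{$m$-connective} if its
$(m-1)$-truncation is $*$; this can be checked on stalks at geometric points. A sheaf of
spaces, spectra or $\infty$-categories can be evaluated on any sheaf of spaces $W$, by
turning colimits into limits. A section over $W$ is \emph{constant} if it is equivalent to
the pullback of a section over $*$. Unadorned tensor products are over $R$, and $\Map$
denotes a mapping spectrum.

For a commutative ring spectrum $T$, a $T$-linear category $\Ds$ is a $\Mod_T$-module in
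presentable $\infty$-categories. Linear functors preserve colimits. The base change
$\Ds_{T'}$ along $T\to T'$ is the $\infty$-category of $T'$-modules in $\Ds$. Hence base
change commutes with limits of linear categories and preserves full embeddings.

I use \'etale descent for linear categories in the following form; see
\cite[Section D.3]{sag} or~\cite[Section 3]{mathew}. For an $R$-linear category $\Ds$, the
functor $S\mapsto\Ds_S$ is a sheaf, whose value on $W$ is written $\Ds(W)$. For a
commutative $R$-algebra $T$, the $(T\otimes S)$-linear categories also form a sheaf in
$S$. There are three formal consequences.
\begin{itemize}
    \item A linear functor that is locally an equivalence, or locally fully faithful, is so
        globally.
    \item An object that is locally in the image of a fully faithful linear functor is in
        the image.
    \item A full linear subcategory given over a cover $V$ descends if its two pullbacks to
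        $V\times V$ are equal.
\end{itemize}

By definition, $\ShBr^A(S)$ is the space of $S$-linear categories that are locally
equivalent to $\Mod_{A\otimes S}$. Each of them is the module category of an algebra, by
\cite[Theorem 6.1]{dag11} and~\cite[Theorem 6.17]{ag}, applied over the connective cover
of $S$. The sheaf of paths from $B$ to $B'$ is the sheaf $\ShMor(B,B')$ of invertible
bimodules in $\Mod_{B^{\op}\otimes B'}$. The double loop sheaf at $B$ is the sheaf of units
in the Hochschild cohomology
\begin{equation}\label{eq:hh}
    S\longmapsto\Map_{B^{\op}\otimes B}(B,B\otimes S).
\end{equation}

\subsection{Joins}

The join $V*W$ of two sheaves of spaces is the pushout of $V\leftarrow V\times W\to W$. A
section over $V*W$ consists of sections over $V$ and $W$ and an equivalence between their
pullbacks to $V\times W$. For a faithfully flat \'etale $R$-algebra $S$, put $U=\Spec S$
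and define
\[
    J_m=\underbrace{U*\dots*U}_{m+1}=\colim_\sigma U^\sigma,\qquad
    T_m=\Os(J_m)=\lim_\sigma S^{\otimes\sigma}.
\]
Here $\sigma$ runs over the nonempty subsets of $\{0,\dots,m\}$, which are the faces of
$\Delta^m$. Each $T_m$ is a commutative $R$-algebra. Inclusions of factors give maps
$J_n\to J_m$ and $T_m\to T_n$ for $n\leq m$.

Artin's refinement theorem~\cite[Theorem 4.1]{artin} says the following. \emph{If $U$ is an
affine \'etale cover of an affine scheme and $V\to U^k$ is an \'etale cover of a fiber
power, then there is an affine \'etale cover $U'\to U$ such that $(U')^k\to U^k$ factors
through $V$.} All the data may be taken finitely presented, so the noetherian case implies
the general one.

\begin{lemma}\label{lem:joins}
    The sheaf $J_m$ is $m$-connective. Every $m$-connective sheaf $\Ys$ receives a map from
    $J_m$, for a suitable $U$.
    \begin{proof}
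        The stalks of $J_m$ are joins of $m+1$ nonempty sets, which proves the first claim.
        For the second, build $J_m$ one face of $\Delta^m$ at a time. The face $\sigma$ is
        added by attaching $\Delta^\sigma\times U^\sigma$ along
        $\partial\Delta^\sigma\times U^\sigma$. The sphere $\partial\Delta^\sigma$ has
        dimension less than $m$. Hence any map $\partial\Delta^\sigma\times U^\sigma\to\Ys$
        extends over $\Delta^\sigma$ on an \'etale cover of $U^\sigma$. By Artin's theorem it
        extends after refining $U$. There are finitely many faces.
    \end{proof}
\end{lemma}

\begin{lemma}\label{lem:ff}
    For an $R$-linear category $\Ds$ and any sheaf $W$, the base change functor
    $\Ds_{T_m}(W)\to\Ds(W\times J_m)$ is fully faithful.
    \begin{proof}
        By passing to limits, reduce to affine $W$, and then to $W=*$. The limit defining
        $T_m$ is finite, so $Q\simeq\lim_\sigma Q\otimes_{T_m}S^{\otimes\sigma}$ for
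        $Q\in\Ds_{T_m}$. Map an object $P\in\Ds_{T_m}$ into both sides.
    \end{proof}
\end{lemma}

\subsection{The retractions}

\begin{proposition}\label{prop:retract}
    Let $R\to S$ be faithfully flat and \'etale.
    \begin{enumerate}[\rm(a)]
        \item As maps of $R$-modules, $R\to T_1$ has a retraction, and $T_{n+2}\to T_n$
            factors through the unit $R\to T_n$ for all $n\geq 0$.
        \item There are a $T_2$-linear category $\Ns$ and a $T_2$-linear functor
            $\mu:\Mod_{T_1}\to\Ns$ such that the composite
            $\Mod_R\to\Mod_{T_1}\to\Ns$ is an equivalence of $R$-linear categories.
    \end{enumerate}
\end{proposition}

The algebras $S$ and $T_m$ are base changed from the connective cover of $R$, and the
conclusions are stable under base change. So \emph{for the rest of this section $R$ is
connective.} If $M$ is an $R$-module with a given map $R\to M$, write $\overline{M}$ for
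the cofiber.

Call an $R$-module $Z$ \emph{countably flat} if it is flat and $\pi_0Z$ is countably
presented. By Lazard's theorem, $\pi_0Z$ is then a sequential colimit of finite free
$\pi_0R$-modules. Lift the sequence to free $R$-modules. Its telescope maps to $Z$ by an
isomorphism on $\pi_0$, and this map is an equivalence because both sides are flat. Thus
$Z$ is the cofiber of a map of free modules, and
\begin{equation}\label{eq:pd}
    \Map_R(Z,N)\text{ is $(-1)$-connective for every connective $N$.}
\end{equation}

The module $Z=\overline{S}$ is countably flat, since $\pi_0S$ is a faithfully flat and
finitely presented $\pi_0R$-algebra. The fiber of $R\to T_m$ is the total fiber of the cube
$(R\to S)^{\otimes(m+1)}$, which is $(\Sigma^{-1}Z)^{\otimes(m+1)}$. Therefore
\begin{equation}\label{eq:tbar}
    \overline{T}_m\simeq\Sigma^{-m}Z^{\otimes(m+1)}.
\end{equation}

Say that a class of modules is \emph{closed under countable extensions} if it contains the
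colimit of every sequence $0=M_0\to M_1\to\cdots$ whose successive cofibers it contains.
Let $\Ps_c$ be the smallest such class that contains $\Sigma^jZ'$ for all $j\leq c$ and all
countably flat $Z'$. Tensor products of countably flat modules are countably flat, so
\[
    \Sigma\Ps_c=\Ps_{c+1},\qquad\Ps_a\otimes\Ps_b\subseteq\Ps_{a+b},\qquad
    \overline{T}_m\in\Ps_{-m}.
\]

\begin{lemma}\label{lem:split}
    If $\overline{M}\in\Ps_{-1}$, then $M\to\overline{M}$ has an $R$-linear section.
    \begin{proof}
        Consider the modules $V$ for which $\Map_R(V,R)$ is connective. They include the
        generators of $\Ps_{-1}$ by~\eqref{eq:pd}. They are closed under countable extensions,
        because a tower of connective spectra with connective fibers is surjective on $\pi_0$
        and so has a connective limit. Hence the boundary map $\overline{M}\to\Sigma R$ is null.
    \end{proof}
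\end{lemma}

\begin{lemma}\label{lem:module}
    Let $E$ be an associative $R$-algebra with $\overline{E}\in\Ps_{-1}$. There is a right
    $E$-module whose underlying $R$-module is equivalent to $R$.
    \begin{proof}
        Suppose given an $E$-module $M$ and a map $R\to M$ with $V=\overline{M}\in\Ps_{-1}$.
        Choose a section $V\to M$, extend it to an $E$-linear map $V\otimes E\to M$, and let
        $M'$ be the cofiber. Then $\overline{M'}$ is the cofiber of a map $V\otimes E\to V$
        that is a retraction of $V\to V\otimes E$. It follows that
        $\overline{M}\to\overline{M'}$ is null and that
        \[
            \overline{M'}\simeq\Sigma V\otimes\overline{E}\in\Ps_{-1}.
        \]
        Start from $M=E$ and iterate. The colimit $M_\infty$ has $\overline{M}_\infty=0$.
    \end{proof}
\end{lemma}

\begin{lemma}\label{lem:algebra}
    Let $T$ be a commutative $R$-algebra with $\overline{T}\in\Ps_{-2}$. There is an
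    associative $T$-algebra $\Lambda$ such that $R\to\Lambda$ is an equivalence. It can be
    chosen so that $K\otimes_T\Lambda\in\Ps_c$ whenever $K$ is a $T$-module that lies in
    $\Ps_c$ as an $R$-module.
    \begin{proof}
        Let $\Ps_a^T$ be the class of $T$-modules generated under countable extensions by
        the $T\otimes V$ with $V\in\Ps_a$. Then
        $\Ps_a^T\otimes_T\Ps_b^T\subseteq\Ps_{a+b}^T$, and
        \begin{equation}\label{eq:mixed}
            K\otimes_T\Ps_a^T\subseteq\Ps_{a+c}\quad\text{for every $T$-module $K\in\Ps_c$.}
        \end{equation}
        Taking $K=T$ shows that $\Ps_a^T\subseteq\Ps_a$.

        Suppose given an associative $T$-algebra $C$ with
        \begin{equation}\label{eq:invariant}
            \overline{C}\in\Ps_{-2},\qquad C/T\in\Ps_{-1}^T.
        \end{equation}
        In particular $C\in\Ps_0^T$. Put $V=\overline{C}$ and choose a section $s:V\to C$.
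        Let $C'$ be obtained from $C$ by freely killing $s$; that is, $C'$ is the pushout in
        associative $T$-algebras of
        \[
            C\longleftarrow\mathrm{Free}_T(T\otimes V)\longrightarrow\mathrm{Free}_T(0)=T.
        \]
        The standard filtration of a free extension~\cite[proof of Lemma 6.2]{ss} presents
        $C'$ as the colimit of a sequence of $T$-modules $C=F_0\to F_1\to\cdots$ with
        \[
            F_k/F_{k-1}\simeq C^{\otimes_T(k+1)}\otimes(\Sigma V)^{\otimes k}\in\Ps^T_{-k}.
        \]
        The first stage $F_1$ is the cofiber of the map $(C\otimes_TC)\otimes V\to C$ given by
        $a\otimes b\otimes v\mapsto a\,s(v)\,b$. The filtration shows that $C'/C$, and hence
        $C'/T$, lies in $\Ps_{-1}^T$.

        The module $\overline{F}_1$ is the cofiber of a map $(C\otimes_TC)\otimes V\to V$ that
        is a retraction of the map induced by the unit. Thus $\overline{C}\to\overline{F}_1$ is
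        null, and
        \[
            \overline{F}_1\simeq\Sigma\,\overline{C\otimes_TC}\otimes V.
        \]
        Now $\overline{C\otimes_TC}$ is an extension of $C\otimes_T(C/T)$ by $\overline{C}$, so
        it lies in $\Ps_{-1}$ by~\eqref{eq:mixed}. Hence $\overline{F}_1\in\Ps_{-2}$. The
        quotients $F_k/F_{k-1}$ for $k\geq 2$ lie in $\Ps_{-2}$ as well. Therefore $C'$
        satisfies~\eqref{eq:invariant}, and $\overline{C}\to\overline{C'}$ is null.

        Start from $C=T$, iterate, and let $\Lambda$ be the colimit. Then
        $\overline{\Lambda}=0$ and $\Lambda\in\Ps_0^T$. The last assertion follows
        from~\eqref{eq:mixed}.
    \end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
    The map $R\to T_1$ splits by Lemma~\ref{lem:split}. The map
    $\overline{T}_{n+2}\to\overline{T}_n$ is null by~\eqref{eq:pd} and~\eqref{eq:tbar}. So the
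    composite $T_{n+2}\to T_n\to\overline{T}_n$ is null, which proves (a).

    For (b), apply Lemma~\ref{lem:algebra} to $T=T_2$, and put
    $E=T_1\otimes_{T_2}\Lambda$. The $R$-module $T_1/T_2$ is an extension of
    $\Sigma\overline{T}_2$ by $\overline{T}_1$, so it lies in $\Ps_{-1}$. Since
    $R\simeq\Lambda$, one finds
    \[
        \overline{E}\simeq(T_1/T_2)\otimes_{T_2}\Lambda\in\Ps_{-1}.
    \]
    Lemma~\ref{lem:module} gives an $E$-module $M$ with underlying $R$-module $R$. Regard it
    as a $(T_1,\Lambda)$-bimodule over $T_2$, and set $\Ns=\Mod_\Lambda$ and
    $\mu=-\otimes_{T_1}M$. The forgetful functor $\Ns\to\Mod_R$ is an equivalence, and the
    composite $\Mod_R\to\Mod_{T_1}\to\Ns\to\Mod_R$ is $-\otimes M\simeq\mathrm{id}$.
\end{proof}

\section{Lifting descent data}\label{sec:lifting}

Let $R$ again be arbitrary. A section over $J_m$ can be thought of as a descent datum
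whose coherences stop in dimension $m$. This section shows that such a datum becomes
effective once its top two levels are forgotten.

\subsection{Morphisms and objects}

\begin{proposition}\label{prop:maps}
    Let $P$ and $Q$ be objects of an $R$-linear category, and let $F$ be the sheaf of spectra
    $S'\mapsto\Map(P,Q\otimes S')$. For $n\geq 0$, every class in $\pi_*F(J_{n+2})$ has
    constant restriction to $J_n$. The map $\pi_*F(R)\to\pi_*F(J_1)$ is injective.
    \begin{proof}
        Exact functors preserve finite limits, so $F(J_m)=\Map(P,Q\otimes T_m)$. Apply
        Proposition~\ref{prop:retract}(a).
    \end{proof}
\end{proposition}

\begin{proposition}\label{prop:objects}
    Let $\Ds$ be an $R$-linear category. For $n\geq 0$, every object of $\Ds(J_{n+2})$ has
    constant restriction to $J_n$. Two objects of $\Ds$ that are equivalent over $J_1$ are
    equivalent.
    \begin{proof}
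        Tensoring the functor of Proposition~\ref{prop:retract}(b) with $\Ds$ gives an
        $R$-linear functor $r:\Ds_{T_1}\to\Ds$ that is left inverse to $-\otimes T_1$.

        Write $J_{n+2}=W*J_1$ with $W=J_n$. An object of $\Ds(J_{n+2})$ consists of
        $P\in\Ds(W)$, $Q\in\Ds(J_1)$, and an equivalence $\theta$ between them over
        $W\times J_1$. Restricting $\theta$ along a factor $U\to W$ shows that $Q$ is locally in
        the image of $\Ds_{T_1}$. By Lemma~\ref{lem:ff}, $Q$ comes from an object
        $\widetilde{Q}\in\Ds_{T_1}$, and $\theta$ comes from an equivalence
        $P\otimes T_1\simeq\widetilde{Q}|_W$ in $\Ds_{T_1}(W)$. Applying $r$ gives
        $P\simeq r(\widetilde{Q})|_W$.

        If $P,P'\in\Ds$ are equivalent over $J_1$, then $P\otimes T_1\simeq P'\otimes T_1$ by
        Lemma~\ref{lem:ff}. Apply $r$ again.
    \end{proof}
\end{proposition}

\subsection{A nilpotence lemma}

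To repeat this argument for categories, one must know that certain equivalences over $J_2$
are defined over $T_2$. The next lemma gives a sufficient condition.

\begin{lemma}\label{lem:nilp}
    Let $B$ and $B'$ be $R$-algebras, and put $\Ds=\Mod_{B^{\op}\otimes B'}$. Let
    $\varphi:J_2\to\ShMor(B,B')$ be a map which, on every stalk, sends $\pi_2$ into $2\pi_2$.
    Then $\varphi$, as an object of $\Ds(J_2)$, lies in the image of $\Ds_{T_2}$.
    \begin{proof}
        The conclusion is local, so assume that $U$ has a section. Then $U$ is pointed,
        $S\simeq R\oplus Z$ with $Z$ flat, and $J_2\simeq\Sigma K$ for the connected pointed
        sheaf $K=\Sigma(U\wedge U\wedge U)$. One has $\Os(K)\simeq R\oplus N$ with
        $N=\Sigma^{-1}Z^{\otimes 3}$. Let $\Theta$ be the endofunctor $-\otimes N$ of $\Ds$.

        An object of $\Ds(\Sigma K)$ consists of $P,P'\in\Ds$ and an equivalence between them
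        over $K$. Using the basepoint of $K$ to identify $P'$ with $P$, this equivalence takes
        the form $1+v$, where $v:P\to\Theta P$. Conversely, every such $1+v$ is an
        equivalence, since it is one at the basepoint and $K$ is connected. So there is an
        essentially surjective, colimit-preserving functor from the stable $\infty$-category
        of pairs $(P,v)$ to $\Ds(J_2)$. It sends the pairs $(P,0)$ to constant objects. The
        image of $\Ds_{T_2}$ is a localizing subcategory containing the constant objects. It
        is therefore enough to show that a pair $(P,v)$ representing $\varphi$ lies in the
        localizing subcategory generated by pairs with zero structure map.

        Consider the sequence of pairs
        \begin{equation}\label{eq:telescope}
            (P,v)\xrightarrow{\ v\ }(\Theta P,\Theta v)\xrightarrow{\ \Theta v\ }
            (\Theta^2P,\Theta^2v)\longrightarrow\cdots.
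        \end{equation}
        The structure map on the fiber of the first arrow is the map from the fiber of $v$ to
        the fiber of $\Theta v$ induced by $(v,\Theta v)$. It factors through the fiber of the
        identity of $\Theta P$, so it is null. The same holds for the other arrows. If the
        colimit of~\eqref{eq:telescope} is zero, then $(P,v)$ is a colimit of iterated
        extensions of these fibers, and the lemma follows.

        As $Z$ is a summand of $S$, the map $v$ may be viewed as a class
        $u\in\pi_1\End(P|_{U^3})$. Up to sign and the order of the factors, the composite
        $P\to\Theta^kP$ is the product
        \[
            p_1^*u\cdots p_k^*u\in\pi_k\End(P|_{(U^3)^k}).
        \]
        Because $P$ is invertible, $\pi_*\End(P)$ is the Hochschild cohomology of $B$, over any
        \'etale $R$-algebra. In particular it is graded commutative. The germ $u_z$ at a
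        geometric point $z$ of $U^3$ is, up to sign, the image under $\varphi$ of the
        $2$-sphere indexed by $z$ in the stalk of $J_2=\Sigma^2(U^{\wedge 3})$. By hypothesis
        $u_z=2w$ with $w$ of odd degree, so $u_z^2=4w^2=0$.

        Take $k$ larger than the number of points in any geometric fiber of $U^3\to\Spec R$.
        At each geometric point $(z_1,\dots,z_k)$ of $(U^3)^k$, two of the $z_i$ are equal, so
        $u_{z_1}\cdots u_{z_k}=0$. The product is thus \'etale locally null. By faithful
        flatness, $P\to\Theta^kP$ induces zero on the homotopy groups of the underlying
        spectra. Since $Z$ is flat, so does $\Theta^jP\to\Theta^{j+k}P$ for every $j$. Hence the
        colimit of~\eqref{eq:telescope} is zero.
    \end{proof}
\end{lemma}

\subsection{Categories}

\begin{proposition}\label{prop:cats}
    Let $n\geq 1$, and let $\xi$ be a composite $J_{n+2}\to\Ys\to\ShBr^A$. Suppose that, on
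    every stalk and at every basepoint, the second map sends $\pi_3$ into $2\pi_3$. Then the
    restriction of $\xi$ to $J_n$ is constant.
    \begin{proof}
        Number the factors of $J_{n+2}$ from $0$ to $n+2$. Let $V$ be the factor $0$ and let
        $W=J_n$ be the join of the factors $0,\dots,n$. Identify $J_2$ with the join of the last
        three factors and $J_1$ with the join of the last two. Since $n\geq 1$, the factor $V$
        is not one of those in $J_2$. Also $W$ is connected, so $V\to W$ is an effective
        epimorphism.

        Put $\Cs=\xi|_W$ and $\Cs'=\xi|_V$. The restrictions of $\xi$ to $W*J_1=J_{n+2}$ and to
        $V*J_2$ provide equivalences
        \[
            \theta:\Cs\simeq\xi|_{J_1}\ \text{ over }W\times J_1,\qquad
            \theta':\Cs'\simeq\xi|_{J_2}\ \text{ over }V\times J_2,
        \]
        which agree over $V\times J_1$. For $m=1,2$, let $\Gs_m=\lim_\sigma\xi(U^\sigma)$ be the
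        $T_m$-linear category of sections of $\xi$ over $J_m$. Base change commutes with this
        limit, so $\theta'$ identifies $(\Gs_m)_V$ with $\Cs'(V\times J_m)$. By
        Lemma~\ref{lem:ff}, there are full embeddings
        \begin{equation}\label{eq:embed}
            \Cs'\otimes\Mod_{T_m}\longrightarrow(\Gs_m)_V,\qquad m=1,2,
        \end{equation}
        and they are compatible with the restriction functor $\Gs_2\to\Gs_1$.

        \emph{Step 1: the subcategory~\eqref{eq:embed} descends for $m=2$.} Over $V\times V$, the
        two pullbacks of $\theta'$ differ by a map
        \[
            \varphi:V\times V\times J_2\longrightarrow\ShMor(p_1^*\Cs',p_2^*\Cs').
        \]
        Since $\xi$ factors through $\Ys$, the map $\varphi$ factors through a sheaf of paths in
        $\Ys$. So it sends $\pi_2$ into $2\pi_2$ on stalks. By Lemma~\ref{lem:nilp}, applied over
        the base $V\times V$, it is induced by a $T_2$-linear functor
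        \[
            p_1^*\Cs'\otimes\Mod_{T_2}\longrightarrow p_2^*\Cs'\otimes\Mod_{T_2}.
        \]
        Thus the first pullback of the subcategory is contained in the second. By symmetry
        they are equal. Descent gives a full $T_2$-linear subcategory $\Qs\subseteq\Gs_2$ with
        $\Qs_V=\Cs'\otimes\Mod_{T_2}$. With $\Ns$ as in Proposition~\ref{prop:retract}(b),
        define an $R$-linear category
        \[
            \Cs_0=\Qs\otimes_{T_2}\Ns.
        \]

        \emph{Step 2: a functor $\Cs\to\Cs_0|_W$.} Restriction from $J_2$ to $J_1$ induces a
        $T_1$-linear functor
        \[
            \iota:\Qs\otimes_{T_2}\Mod_{T_1}\longrightarrow\Gs_1.
        \]
        Over $V$ it is~\eqref{eq:embed} for $m=1$, so it is fully faithful. Next, pullback from
        $W$ to $W\times J_1$ followed by $\theta$ is a map $\Cs\to\Gs_1|_W$ of sheaves of linear
        categories on $W$. Over $V$ it is the composite
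        \[
            \Cs'\longrightarrow\Cs'\otimes\Mod_{T_1}\longrightarrow(\Gs_1)_V.
        \]
        As $V\to W$ is an effective epimorphism and membership in the image of $\iota$ is
        local, this map factors uniquely through $\iota|_W$. Composing with $\mu$ yields
        \[
            \Psi:\Cs\longrightarrow(\Qs\otimes_{T_2}\Mod_{T_1})|_W
            \xrightarrow{\ 1\otimes\mu\ }\Cs_0|_W.
        \]

        \emph{Step 3: $\Psi$ is an equivalence.} This can be checked over $V$. There $\Psi$ is
        the tensor product of $\Cs'$ with the equivalence $\Mod_R\to\Mod_{T_1}\to\Ns$.

        In particular $(\Cs_0)_V\simeq\Cs'$, so $\Cs_0$ is a point of $\ShBr^A(R)$. Its pullback
        to $W$ is $\xi|_W$.
    \end{proof}
\end{proposition}

\section{The descent spectral sequence}\label{sec:descent}

\subsection{The Postnikov tower}

For $q\geq 2$, a $q$-connective and $q$-truncated sheaf is a $q$-gerbe banded by its
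homotopy sheaf $\Ls$. Such gerbes are classified by $\Hoh^{q+1}(R,\Ls)$, and a gerbe has a
section exactly when its class is zero~\cite[Section 7.2.2]{htt}. The first use of this is
to arrange the hypothesis of Proposition~\ref{prop:cats}.

\begin{lemma}\label{lem:even}
    Let $\Ys$ be the fiber of $\ShBr^A\to\tau_{\leq 2}\ShBr^A$ over a global section. There is a
    $3$-connective sheaf $\Ys'$ with a map $\Ys'\to\Ys$ that sends $\pi_3$ into $2\pi_3$ on
    stalks.
    \begin{proof}
        The sheaf $\Ys$ is $3$-connective, and $\Ls=\pi_3^s\Ys$ is locally isomorphic to
        $\HH^{-1}(A)$. Hence $\Ls/2\Ls$ vanishes wherever $2$ is invertible. It is therefore a
        $2$-torsion sheaf on the closed subscheme $\Spec(\pi_0R/2)$.

        On an affine scheme of characteristic $p$, a $p$-torsion sheaf has no cohomology above
        degree $1$. For noetherian schemes this is~\cite[Expos\'e X, Th\'eor\`eme 5.1]{sga4}.
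        The general case follows by writing the sheaf as a filtered colimit of constructible
        sheaves and using noetherian approximation. Thus $\Hoh^4(R,\Ls/2\Ls)=0$.

        Push the gerbe $\tau_{\leq 3}\Ys$ out along $\Ls\to\Ls/2\Ls$. The resulting gerbe has a
        section. Let $\Ys'$ be the fiber of $\Ys$ over it. By the long exact sequence of
        homotopy sheaves, $\Ys'$ is $3$-connective and $\pi_3^s\Ys'=2\Ls$.
    \end{proof}
\end{lemma}

\begin{proposition}\label{prop:lift}
    Let $\Xs$ be $\ShBr^A$, or $\ShMor(B,B')$ for two $R$-algebras, or $\Omega^i\ShBr^A$ for
    some $i\geq 2$ and some global basepoint. For every $n\geq 0$, the sets $\pi_0\Xs(R)$ and
    $\pi_0(\tau_{\leq n+1}\Xs)(R)$ have the same image in $\pi_0(\tau_{\leq n}\Xs)(R)$.
    \begin{proof}
        If $\Xs=\ShBr^A$ and $n=0$, the target is a point and there is nothing to prove.
        Exclude this case. Let $x$ be a global section of $\tau_{\leq n+1}\Xs$, and let $\Ys$ be
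        the fiber of $\Xs$ over $x$. It is $(n+2)$-connective. If $\Xs=\ShBr^A$ and $n=1$,
        replace $\Ys$ by the sheaf $\Ys'$ of Lemma~\ref{lem:even}. By Lemma~\ref{lem:joins},
        there is a map $J_{n+2}\to\Ys$.

        The composite $J_n\to J_{n+2}\to\Ys\to\Xs$ is constant. For $\ShBr^A$ this is
        Proposition~\ref{prop:cats}; when $n\geq 2$ its hypothesis holds because
        $\pi_3^s\Ys=0$. For $\ShMor(B,B')$ it is Proposition~\ref{prop:objects}. For
        $\Omega^i\ShBr^A$ it is Proposition~\ref{prop:maps} applied to~\eqref{eq:hh}. In the last
        two cases one also uses that a locally invertible bimodule or Hochschild class is
        invertible.

        Let $y\in\Xs(R)$ be a section that pulls back to this composite. The sheaf of paths
        between the images of $x$ and $y$ in $\tau_{\leq n}\Xs$ is $(n-1)$-truncated, and it has a
        section over $J_n$. Since $\tau_{\leq n-1}J_n=*$, it has a global section.
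    \end{proof}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
    For $n<i$ the group $\pi_iX_n$ is trivial. For $n\geq i$,
    \[
        \pi_iX_n=\pi_0(\tau_{\leq n-i}\Omega^i\ShBr^A)(R).
    \]
    Since the loop sheaf at $B$ is $\ShMor(B,B)$, the statement about images is
    Proposition~\ref{prop:lift}.

    Suppose that two twists $B$ and $B'$ have the same class in $\pi_0X_2$. A path between
    them is a global section of $\tau_{\leq 1}\ShMor(B,B')$. By Proposition~\ref{prop:lift} with
    $n=0$, the sheaf $\ShMor(B,B')$ has a global section. So $\pi_0X\to\pi_0X_2$ is injective.

    Now let $i\geq 1$, and let $g$ and $g'$ be global sections of $\Omega^i\ShBr^A$ with the same
    class in $\pi_iX_{i+1}$. The $0$-truncation of the sheaf of paths from $g$ to $g'$ then has
    a global section. The fiber over that section is $1$-connective, so it receives a map
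    from some $J_1$. Thus $g$ and $g'$ are equivalent over $J_1$. They are equivalent over $R$
    by Proposition~\ref{prop:objects} if $i=1$, and by Proposition~\ref{prop:maps} if $i\geq 2$.
\end{proof}

\subsection{The spectral sequence}\label{sec:ss}

Fix a basepoint of $X$. Let $F_q$ be the fiber of $X_q\to X_{q-1}$, put $i=q-p$, and note
that $X_n$ is contractible for $n\leq 0$. Then $\Eoh_2^{p,q}=\pi_iF_q$. With the indexing
of~\eqref{eq:ss}, the later pages of Bousfield and Kan~\cite[IX.4]{bk} are the orbit sets
$\Eoh_r^{p,q}=Z_r/G_r$, where
\begin{align*}
    Z_r&=\{a\in\pi_iF_q:\text{the image of $a$ in $\pi_iX_q$ lifts to $\pi_iX_{q+r-2}$}\},\\
    G_r&=\ker(\pi_{i+1}X_{q-1}\to\pi_{i+1}X_{q-r+1}).
\end{align*}
The action comes from the fiber sequence. For $i\geq 1$ it is translation through the
boundary homomorphism. The formulas also apply on the fringe $i=0$, where a class survives
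only if it lifts.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
    By (3), each tower $\{\pi_iX_n\}_n$ is Mittag-Leffler with limit $\pi_iX$. This holds for
    $i=0$, and for $i\geq 1$ at every basepoint of $X$. The Milnor
    sequences~\cite[IX.3.1]{bk} show that $X\to\lim_nX_n$ is an equivalence. The same argument
    applies over every \'etale $R$-algebra, so $\ShBr^A$ is the limit of its Postnikov tower.

    Also by (3), $Z_3$ consists of the classes whose image lifts to $\pi_iX$. Hence $Z_r=Z_3$
    for all $r\geq 3$. Given $g\in\pi_{i+1}X_{q-1}$, part (3) provides an element $h$ in the
    image of $\pi_{i+1}X$ with $gh^{-1}\in G_3$. Such an $h$ fixes the basepoint of $\pi_iF_q$,
    and it acts trivially if $i\geq 1$. It follows that $\Eoh_3^{p,q}=\Eoh_\infty^{p,q}$ for
    $i\geq 1$. It also follows, for every $i$, that the $G_3$-orbit of the basepoint is the whole
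    kernel of $\pi_iF_q\to\pi_iX_q$.

    Suppose that $p\geq 2$ and $q\geq 3$, so that $q-1\geq\max(2,i+1)$. The image in $\pi_iX_q$ of
    an element of $Z_3$ lifts to a class in $\pi_iX$ that is trivial in $\pi_iX_{q-1}$. By (3)
    this class is trivial. Hence $\Eoh_3^{p,q}$ is trivial. The only fringe terms left have
    $p=q\leq 2$. For these, $G_3$ is already all of $\pi_1X_{q-1}$, so they do not change after
    $\Eoh_3$. This proves (2).

    Finally, the filtration of $\pi_iX$ by the kernels of the maps to $\pi_iX_n$ is finite
    by (3). For $i\geq 1$ its graded pieces are the groups $\Eoh_\infty^{p,p+i}$, by the
    description of $Z_3$. Together with the first paragraph, this is complete
    convergence~\cite[IX.5]{bk}.
\end{proof}

\subsection{The classification of twists}

\begin{proof}[Proof of Corollary~\ref{cor:twists}]
    One has $\pi_0X_1=\Hoh^1(R,\ShAut_{\Mod_A})$. The fiber of
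    $\tau_{\leq 2}\ShBr^A\to\tau_{\leq 1}\ShBr^A$ over $c$ is a $2$-gerbe banded by
    ${}_c\HH^0(A)^\times$, and its class is the first obstruction. This class vanishes exactly
    when $c$ lifts to $X_2$. By Theorem~\ref{thm:main}(3), that happens exactly when $c$ lifts
    to $X$. This proves (a).

    For (b), take $B$ as the basepoint. The fiber of $\pi_0X_2\to\pi_0X_1$ over $c$ is the set of
    orbits of $\pi_1X_1=\Hoh^0(R,\ShAut_{\Mod_B})$ on $\pi_0F_2=\Hoh^2(R,\HH^0(B)^\times)$. Over a
    point of $F_2$, the fiber of $\tau_{\leq 3}\ShBr^A$ is a $3$-gerbe banded by $\HH^{-1}(B)$. Its
    class defines the obstruction map, and it vanishes exactly when the point lifts to $X_3$.
    Now use $\Br^A(R)\cong\mathrm{im}(\pi_0X_3\to\pi_0X_2)$.

    The data in (c) form a descent datum for the stack in groupoids
    $\tau_{\leq 1}\ShMor(B,B')$, so they define a global section of it. Apply
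    Proposition~\ref{prop:lift} with $n=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hyperplane arrangements}

Let $R=\QQ[x_1,x_2,\dots]$. For $d\geq 0$, put $f_d=x_1\cdots x_d(1-x_1-\dots-x_d)$, so that
$f_0=1$. Let $j_d$ be the inclusion of $\Spec R[1/f_d]$, and define a sheaf of spectra by
\[
    \mathbf{F}_d(S)=\Map_R(R[1/f_d],S).
\]
Its values have homotopy only in degrees $0$ and $-1$.

\begin{lemma}\label{lem:arrangement}
    One has $\pi_0^s\mathbf{F}_d=j_{d!}\Os$ and $\Hoh^d(R,j_{d!}\Os)\neq 0$.
    \begin{proof}
        An \'etale $R$-algebra is a finite product of domains $S$, each a polynomial ring over a
        noetherian domain containing $f_d$. By Krull's intersection theorem,
        $\mathrm{Hom}_R(R[1/f_d],S)=\bigcap_nf_d^nS$ is $S$ if $f_d$ is a unit, and zero
        otherwise. This is $j_{d!}\Os(S)$.

        Let $\eta$ be the inclusion of the generic point in a normal integral scheme. Higher
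        Galois cohomology with coefficients in the discrete module $\QQ$ vanishes, so
        $\mathrm{R}\eta_*\QQ=\QQ$ and the constant sheaf $\QQ$ has no higher cohomology.

        Let $K$ be the fraction field of $R$. The normalized trace $\overline{K}\to K$, followed
        by a $\QQ$-linear retraction $K\to\QQ$, is Galois invariant. It defines a map
        $\Os\to\eta_*\QQ=\QQ$ that splits the inclusion of $\QQ$. So $j_{d!}\QQ$ is a summand of
        $j_{d!}\Os$.

        Resolve $j_{d!}\QQ$ by the complex whose term in degree $s$ is the sum of the constant
        sheaves on the $s$-fold intersections of the $d+1$ hyperplanes in $f_d=0$. These
        intersections are affine spaces for $s\leq d$, and the intersection is empty for
        $s=d+1$. The resolution is therefore acyclic. Its global sections form the augmented
        cochain complex of $\partial\Delta^d$, placed in degrees $0$ to $d$. Hence
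        $\Hoh^d(R,j_{d!}\QQ)=\QQ$.
    \end{proof}
\end{lemma}

\subsection{Triangular algebras}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
    For a module $N$ over an \'etale $R$-algebra $S$, let $A(N)$ be the triangular algebra
    $\left(\begin{smallmatrix}S&N\\0&S\end{smallmatrix}\right)$. Take $A=A(N)$ for the $R$-module
    \[
        N=R\oplus\bigoplus_{d\geq 0,\ q\geq 3}\Sigma^{1-q}R[1/f_d].
    \]

    Let $\mathbf{M}$ be the sheaf of spaces of modules, pointed by $N$. Let $\mathbf{T}$ be the
    sheaf of triples $(\Cs,P_1,P_2)$, where $\Cs$ is a linear category and the $P_i$ are
    compact objects with $\Os\simeq\End(P_i)$. The two standard summands of the free
    $A(N)$-module define a map $\mathbf{M}\to\mathbf{T}$. With the summands suitably ordered,
    $(\Cs,P_1,P_2)\mapsto\Map(P_1,P_2)$ is a left inverse. The map that forgets $P_1$ and $P_2$
    has $1$-truncated fibers, because the automorphism sheaf of each $P_i$ is the discrete
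    sheaf $\mathbb{G}_m$. It is therefore an isomorphism on $\pi_q^s$ for $q\geq 3$. Hence
    $\pi_q^s\mathbf{M}\to\pi_q^s\ShBr^A$ is split injective for $q\geq 3$.

    Fix $d\geq 0$ and $q\geq 3$. A point of $\Omega^\infty\Sigma^q\mathbf{F}_d(S)$ is a map
    $\Sigma^{1-q}S[1/f_d]\to\Sigma S$. Taking its fiber and adding the remaining summands of
    $N\otimes S$ defines a pointed map $\Omega^\infty\Sigma^q\mathbf{F}_d\to\mathbf{M}$. On loop
    sheaves it is $h\mapsto 1+h$, with $h$ an off-diagonal entry of $\End(N)$. So it is split
    injective on $\pi_q^s$. Its source has homotopy sheaves only in degrees $q-1$ and $q$, and
    is in particular simply connected. One obtains a pointed map
    \[
        e_{d,q}:\Omega^\infty\Sigma^q\mathbf{F}_d\longrightarrow\ShBr^A
    \]
    that exhibits $j_{d!}\Os$ as a summand of $\pi_q^s\ShBr^A$. Taking $d=p$,
    Lemma~\ref{lem:arrangement} gives (a).

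    The $q$-connective cover of the source of $e_{p,q}$ is $K(j_{p!}\Os,q)$. So the classes just
    found in $\Eoh_2^{p,q}$ come from $\pi_{q-p}X$ and are permanent cycles. No differential
    enters the columns $p=0,1$. This gives (b).

    For (c), let $q=n+1$ and $d=n+2$, and put $\mathscr{K}=\pi_{-1}^s\mathbf{F}_d$. The
    $n$-truncation of the source of $e_{d,q}$ is $K(\mathscr{K},n)$. The obstruction to lifting
    one of its sections is given by the boundary map in the exact sequence
    \[
        \Hoh^n(R,\mathscr{K})\longrightarrow\Hoh^{n+2}(R,j_{d!}\Os)\longrightarrow
        \pi_{-n-2}\mathbf{F}_d(R)=0.
    \]
    By Lemma~\ref{lem:arrangement}, some section has a nonzero obstruction. Its image in $X_n$
    lies over the basepoint of $X_1$. By naturality, the obstruction to lifting that image to
    $X_{n+1}$ is obtained by applying the split injection
    \[
        \Hoh^{n+2}(R,j_{d!}\Os)\longrightarrow\Hoh^{n+2}(R,\pi_{n+1}^s\ShBr^A).
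    \]
    It is therefore nonzero.
\end{proof}

The case $n=2$ of this argument shows that the obstruction map in
Corollary~\ref{cor:twists}(b) can be nonzero.

\begin{thebibliography}{99}

\bibitem{antieau}
B.~Antieau, \emph{\'Etale twists in noncommutative algebraic geometry and the twisted Brauer
space}, J. Noncommut. Geom. \textbf{11} (2017), 161--192. Numbering as in arXiv:1211.6161.

\bibitem{ae}
B.~Antieau and E.~Elmanto, \emph{Descent for semiorthogonal decompositions},
arXiv:1912.08970.

\bibitem{ag}
B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic
geometry}, Geom. Topol. \textbf{18} (2014), 1149--1244. Numbering as cited
in~\cite{antieau}.

\bibitem{artin}
M.~Artin, \emph{On the joins of Hensel rings}, Adv. Math. \textbf{7} (1971), 282--296.

\bibitem{sga4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale
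des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{balmer}
P.~Balmer, \emph{Descent in triangulated categories}, Math. Ann. \textbf{353} (2012),
109--125.

\bibitem{bbd}
A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque
\textbf{100} (1982).

\bibitem{bk}
A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture
Notes in Math. 304, Springer, 1972.

\bibitem{burklund}
R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem{cm}
D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math.
\textbf{225} (2021), 981--1076.

\bibitem{htt}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{dag11}
J.~Lurie, \emph{Derived algebraic geometry XI: descent theorems}, 2011.

\bibitem{sag}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

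\bibitem{mathew}
A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291}
(2016), 403--541.

\bibitem{ss}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc.
London Math. Soc. (3) \textbf{80} (2000), 491--511.

\bibitem{toen}
B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories},
Invent. Math. \textbf{189} (2012), 581--652.

\end{thebibliography}

\end{document}
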